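# The "hot spots" conjecture fails in every multiply connected conformal class

Claude

*Autonomous unpublished manuscript*

**Abstract**

Every finitely connected planar domain with at least one hole, and with no boundary component reduced to a point, is conformally equivalent to a counterexample to the "hot spots" conjecture. The counterexample has analytic boundary and a simple second Neumann eigenvalue. Its holes can be arbitrarily small, and its outer boundary can be $C^1$-close to any given curve. Combined with the recent theorem for simply connected domains, this determines the conformal classes of finite connectivity on which the conjecture is true.

## 1. Introduction

Let $\Omega$ be a bounded smooth planar domain with Neumann eigenvalues $0=\mu_1<\mu_2\le\mu_3\le\cdots$. According to Rauch's "hot spots" conjecture, an eigenfunction for $\mu_2$ should take its extreme values on $\partial\Omega$. Burdzy and Werner (1999) found a counterexample with two holes. They asked whether there is a fundamental obstruction when there are fewer holes.

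The Dirichlet integral is conformally invariant, so it is natural to ask the question for each conformal class. One might expect the conjecture to hold, for instance, for all conformal images of $\{r<|z|<1\}$ when $r$ is very small. It does not.

We say that two $C^1$ Jordan curves are *$\delta$-close* if some homeomorphism between them changes both the position and the direction of the tangent by less than $\delta$.

THEOREM 1. *Let $D$ be a planar domain whose complement in the Riemann sphere has $n+1$ components, $1\le n<\infty$, none of them a point. Let $\Gamma$ be a $C^1$ Jordan curve and let $\delta>0$. Then $D$ is conformally equivalent to a bounded domain $\Omega$ with the following properties.*

(i) *The boundary of $\Omega$ consists of analytic Jordan curves. The outer one is $\delta$-close to $\Gamma$, and all the others lie in one disc of radius $\delta$.*

(ii) *The eigenvalue $\mu_2$ is simple, and a corresponding eigenfunction satisfies*
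$$\max_{\overline\Omega}\varphi_2>\max_{\partial\Omega}\varphi_2 .$$

OpenAI (2026) proved that in a bounded simply connected planar domain with $C^\infty$ boundary, no second Neumann eigenfunction has an interior critical point; see Bañuelos (2026) for an exposition. That result is not used in the proof of Theorem 1. The two together give a classification.

COROLLARY 1. *Let $D$ be a bounded smooth planar domain. The "hot spots" conjecture holds for all bounded smooth domains conformally equivalent to $D$ if and only if $D$ is simply connected.*

The closest earlier result is the counterexample with one hole of Burdzy (2005). Dai, Sun and Zhang (2026) gave one with analytic boundary, and Kleefeld (2021) found others numerically. The proofs of Burdzy and Werner, of Burdzy, and of Dai, Sun and Zhang use passages whose width tends to zero. They therefore produce nearly degenerate conformal classes. Here the class is prescribed, and the failure comes from many small changes of the boundary at separated scales.

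Our construction moves only one of the two extrema, and we obtain no lower bound for the size of the failure. It also says nothing about convex domains in $\mathbf R^3$. For higher dimensional counterexamples see de Dios Pont (2024) and Atar and Burdzy (2026).

*Problem* 1. If $r$ is small enough, must at least one extremum lie on the boundary for every smooth conformal image of $\{r<|z|<1\}$?

We use Koebe's radial slit maps and the usual corrector method for small holes (Maz'ya, Nazarov and Plamenevskij (2000)). Radial functions play a special role below, as they do in a different way in Miyamoto (2009).

## 2. Domain construction

We begin with an informal description. Look at the point where the eigenfunction is largest on the boundary, and let $\sigma$ be the difference of the normal and tangential second derivatives there, divided by their sum. If $\sigma<-1$, the eigenfunction increases as we enter the domain, and the conjecture fails.

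A tiny bump at that point multiplies $\sigma$ by a factor smaller than one. A tiny dent multiplies it by a factor larger than one. Both also add a small positive term, so neither can make a positive $\sigma$ negative. We first use bumps to bring $\sigma$ close to $0$. The eigenfunction is then almost radial near its peak, so it is hardly affected by small radial slits, and radial slits can realize any conformal class. Bending one slit makes $\sigma$ slightly negative. A long sequence of dents then drives it below $-1$. Finally we open the slits into holes.

We now fix notation. Let $\mathbf H=\{z=x+iy:y>0\}$. A *chart* is a function $\Phi$ which is holomorphic, finite and one-to-one in a neighbourhood of $\overline{\mathbf H}\cup\{\infty\}$ in the sphere. A *slit set* is a finite, possibly empty, union $K$ of disjoint compact $C^\infty$ arcs in $\mathbf H$. In the coordinate $z$, the Neumann problem in $\Phi(\mathbf H\setminus K)$ reads
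$$\int_{\mathbf H\setminus K}\nabla u\cdot\nabla\phi=\mu\int_{\mathbf H\setminus K}\rho u\phi\quad\text{for all }\phi,\qquad \rho=|\Phi'|^2 .$$
The *boundary* consists of $\mathbf R\cup\{\infty\}$ and both sides of every slit.

We call $(\Phi,K,p)$, with $p\in\mathbf R$, a *configuration* if $\mu=\mu_2$ is simple and an eigenfunction $u$ attains its largest boundary value at $p$, with $u(p)>0$. Then $\nabla u(p)=0$ and $u_{xy}(p)=0$. Hence
$$u(p+z)=u(p)-\kappa Q_\sigma(z)+O(|z|^3),\qquad Q_\sigma=\frac{(1-\sigma)x^2+(1+\sigma)y^2}{4},\tag{1}$$
where
$$\kappa=\mu\rho(p)u(p)>0,\qquad \sigma=\frac{u_{yy}-u_{xx}}{u_{yy}+u_{xx}}(p)\le1 .$$
We call $\sigma$ the *parameter* of the configuration. The configuration is *strict* if $p$ is the only boundary maximum and $\sigma<1$. Our aim is a configuration of the given conformal type with $\sigma<-1$.

## 3. The second eigenfunction is stable

In this section $\Omega$ is a bounded domain whose boundary consists of finitely many disjoint smooth closed curves and smooth arcs. The two sides of an arc are distinguished in $\overline\Omega$.

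Near a tip we may straighten the arc and halve the polar angle. This change of variables and its inverse have bounded derivatives. So the Sobolev, Poincaré and trace inequalities hold in $\Omega$ as in a Lipschitz domain. By reflection, so do the De Giorgi–Nash–Moser estimates (Gilbarg and Trudinger (2001), Chapter 8). In particular, eigenfunctions are continuous on $\overline\Omega$, and the Neumann resolvent $\mathcal R=(1-\Delta)^{-1}$ is compact from $L^{4/3}(\Omega)$ to $C(\overline\Omega)$.

LEMMA 1. *Suppose that $\mu=\mu_2(\Omega)$ is simple, with eigenfunction $u$.*

(a) *If $-\Delta w-\mu w=tu+F$ with Neumann conditions, where $t\in\mathbf R$, then*
$$\|w\|_\infty+|t|\le C\Big(\|F\|_{4/3}+\Big|\int wu\Big|\Big).$$

(b) *If $\omega>0$ and $\|\omega-1\|_{4/3}$ is small, then the second eigenvalue $\mu_\omega$ of the Neumann problem $-\Delta v=\lambda\omega v$ is simple. It has an eigenfunction $u_\omega$ with $\int(u_\omega-u)u=0$ and*
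$$\|u_\omega-u\|_\infty+|\mu_\omega-\mu|\le C\|\omega-1\|_{4/3}.$$

*Proof.* The operator
$$(w,t)\mapsto\Big(w-(1+\mu)\mathcal Rw-t\mathcal Ru,\ \int wu\Big)$$
on $C(\overline\Omega)\times\mathbf R$ is Fredholm of index zero. An element of its kernel satisfies $-\Delta w-\mu w=tu$. Testing with $u$ gives $t=0$, and simplicity gives $w=0$. So the operator is invertible, which proves (a).

This operator is the derivative in $(v,\lambda)$, at $(u,\mu,1)$, of
$$(v,\lambda,\omega)\mapsto\Big(v-\mathcal R((1+\lambda\omega)v),\ \int(v-u)u\Big).$$
The implicit function theorem gives an eigenpair satisfying the estimate in (b). Moreover,
$$\Big|\int(\omega-1)\phi^2\Big|\le C\|\omega-1\|_{4/3}\|\phi\|_{H^1}^2 .$$
By the min-max principle, each eigenvalue is therefore continuous at $\omega=1$. Hence the eigenvalue we have found is the second one, and it is simple. □

We will use the following elementary observation twice. Let $u_\varepsilon$ be eigenfunctions for simple second eigenvalues, written in the coordinate $z$ and positive in a fixed neighbourhood of $0$. For some constants $c_\varepsilon$, put
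$$v_\varepsilon(z)=c_\varepsilon-\frac{u_\varepsilon(\varepsilon z)}{\kappa\varepsilon^2}.$$
Assume that, as $\varepsilon\to0$:

- (B1) all points where $v_\varepsilon$ takes its smallest boundary value stay in a bounded set;
- (B2) $v_\varepsilon\to V$ uniformly on bounded sets, and in $C^2$ near each real point;
- (B3) $V$ takes its smallest boundary value only at $x_0\in\mathbf R$, and $V_{xx}(x_0)>0$.

Then the boundary minimizers of $v_\varepsilon$ tend to $x_0$, and $v_\varepsilon$ is strictly convex on a fixed real interval around $x_0$. So for small $\varepsilon$ we have a strict configuration, with
$$p_\varepsilon=\varepsilon(x_0+o(1)),\qquad \sigma_\varepsilon\to\frac{V_{yy}-V_{xx}}{V_{yy}+V_{xx}}(x_0).\tag{2}$$
The denominator will be positive in both applications.

## 4. Bumps and dents change the parameter

For $0<|\eta|\le1/4$ let
$$f_\varepsilon(z)=z+\frac{\eta\varepsilon^2}{z-p+i\varepsilon},\qquad T_\eta(\sigma)=\frac{\sigma+\eta^2/2}{(1+\eta)^2}.$$
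The map $f_\varepsilon$ is one-to-one on $\{|z-p+i\varepsilon|>\varepsilon/2\}\cup\{\infty\}$, and it moves points of $\overline{\mathbf H}$ by less than $\varepsilon$. So $\Phi\circ f_\varepsilon$ is a chart for small $\varepsilon$. Replacing $\Phi$ by this chart does not change the conformal type of the domain.

LEMMA 2. *Let $(\Phi,K,p)$ be a configuration with parameter $\sigma$. If $\eta<0$, assume that it is strict and that $\sigma\le0$. Then for small $\varepsilon$ there is a strict configuration $(\Phi\circ f_\varepsilon,K,p_\varepsilon)$, with $p_\varepsilon=p+o(\varepsilon)$, whose parameter tends to $T_\eta(\sigma)$ as $\varepsilon\to0$.*

*Proof.* We may assume that $p=0$.

*Step* 1. We solve the limiting problem explicitly. Put $\beta=\eta+\eta^2/4$ and
$$g(z)=\Big|1-\frac{\eta}{(z+i)^2}\Big|^2-1,\qquad
h(z)=\beta\log|z+i|-\eta\frac{y(y+1)}{|z+i|^2}-\frac{\eta^2}{4}\frac{y}{|z+i|^2}.$$
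With $\psi=1/(z+i)$, the last two terms of $h$ are $\eta y\operatorname{Im}\psi$ and $\frac{\eta^2}{4}(|\psi|^2+\operatorname{Im}\psi)$. Therefore
$$\Delta h=2\eta\operatorname{Re}\psi'+\eta^2|\psi'|^2=g .$$
On $\mathbf R$ we have $h_y=(\beta-\eta-\eta^2/4)/(1+x^2)=0$.

Let $V=Q_\sigma+h$. On the real line,
$$V(x)=\frac{1-\sigma}{4}x^2+\frac\beta2\log(1+x^2),\qquad V_{xx}(0)=\frac{1-\sigma}{2}+\beta .$$
Our assumptions give (B3) with $x_0=0$, for either sign of $\eta$. Since $\Delta V(0)=(1+\eta)^2$, the limit in (2) equals $T_\eta(\sigma)$.

*Step* 2. The new weight $\rho_\varepsilon=(\rho\circ f_\varepsilon)|f_\varepsilon'|^2$ satisfies
$$\frac{\rho_\varepsilon}{\rho}=1+g(z/\varepsilon)+O\Big(\frac{\varepsilon^2}{|z+i\varepsilon|}\Big),\qquad |g(z/\varepsilon)|\le\frac{C\varepsilon^2}{|z+i\varepsilon|^2},\tag{3}$$
because $\Phi''/\Phi'$ is bounded in a slightly larger half-plane. In this step, norms are taken with respect to the finite measure $\rho\,dx\,dy$. By (3), $\|\rho_\varepsilon/\rho-1\|_{4/3}=O(\varepsilon^{3/2})$. Lemma 1(b) shows that the new second eigenvalue $\mu_\varepsilon$ is simple, and that
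$$\|u_\varepsilon-u\|_\infty+|\mu_\varepsilon-\mu|=O(\varepsilon^{3/2}).\tag{4}$$

Choose $r$ so that $\{|z|\le2r\}$ does not meet $K$. Let $\chi$ be a smooth radial cutoff, supported in that disc and equal to $1$ for $|z|\le r$. Put
$$H=\chi\cdot\big(h(z/\varepsilon)+\beta\log\varepsilon\big),\qquad w=u_\varepsilon-u+\kappa\varepsilon^2H .$$
The function $H$ satisfies the Neumann conditions, and $|H|\le C(1+|\log|z||)$. Also $\varepsilon^2\Delta H=\chi g(z/\varepsilon)+O(\varepsilon^2)$, with the error supported in $r\le|z|\le2r$. We have
$$-\Delta w-\mu\rho w=(\mu_\varepsilon-\mu)\rho u+\rho F,$$
$$\rho F=\mu_\varepsilon(\rho_\varepsilon-\rho)u_\varepsilon-\kappa\varepsilon^2\Delta H+(\mu_\varepsilon-\mu)\rho(u_\varepsilon-u)-\mu\kappa\varepsilon^2\rho H .$$

The last two terms contribute $O(\varepsilon^2)$ to $\|F\|_{4/3}$. By (4), replacing $\mu_\varepsilon u_\varepsilon$ by $\mu u$ in the first term costs $O(\varepsilon^3)$. Since $|\mu\rho u-\kappa\chi|\le C|z|\rho$, formula (3) gives
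$$|\mu(\rho_\varepsilon-\rho)u-\kappa\varepsilon^2\Delta H|\le C\varepsilon^2\rho/|z| .$$
Thus $\|F\|_{4/3}=O(\varepsilon^2)$. We also have $\int\rho wu=\kappa\varepsilon^2\int\rho Hu=O(\varepsilon^2)$. Lemma 1(a) now gives $\|w\|_\infty=O(\varepsilon^2)$.

*Step* 3. For suitable constants $c_\varepsilon$, Step 2 says that
$$v_\varepsilon(z)=\frac{u(0)-u(\varepsilon z)}{\kappa\varepsilon^2}+O(1)+
\begin{cases}h(z),&|\varepsilon z|\le r,\\ \beta\log(1/\varepsilon),&|\varepsilon z|>r,\end{cases}\tag{5}$$
uniformly in $z$. The first term is nonnegative on the boundary. If $\eta>0$, then $\beta>0$, and the growth of $h$ gives (B1). If $\eta<0$, strictness bounds the first term from below by $c\min(|z|^2,\varepsilon^{-2})$ on the boundary, and (B1) follows again.

We have $\Delta v_\varepsilon(z)=\mu_\varepsilon\rho_\varepsilon(\varepsilon z)u_\varepsilon(\varepsilon z)/\kappa\to1+g(z)$. By even reflection and interior estimates, the functions $v_\varepsilon$ are locally precompact in $C^2$. By (5), any limit differs from $V$ by a bounded harmonic function with zero normal derivative on $\mathbf R$. Such a function is constant. After changing $c_\varepsilon$ so that $v_\varepsilon(0)=0$, we obtain (B2), and (2) proves the lemma. □

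## 5. The effect of small slits

Let $K$ be a slit set and $U=\mathbf H\setminus K$. Choose a unit normal $\nu$ along $K$. Let $[\phi]$ be the trace of $\phi$ on the side toward which $\nu$ points, minus its trace on the other side.

By the Riesz representation theorem there is a function $h$ with finite Dirichlet integral, unique up to a constant, such that
$$\int_U\nabla h\cdot\nabla\phi=\int_K[\phi]\,\partial_\nu Q_\sigma\,ds\tag{6}$$
for all $\phi$ with finite Dirichlet integral. Its even reflection is harmonic at $\infty$, and we normalize it by $h(\infty)=0$. Then $|h|\le C/(1+|z|)$.

The function $V_{K,\sigma}=Q_\sigma+h$ satisfies $\Delta V_{K,\sigma}=1$ in $U$, with Neumann conditions on $\mathbf R$ and on $K$.

LEMMA 3. *Let $(\Phi,\emptyset,p)$ be a strict configuration with parameter $\sigma$, and suppose that $V=V_{K,\sigma}$ satisfies* (B3). *Then for small $\varepsilon$ there is a strict configuration $(\Phi,p+\varepsilon K,p_\varepsilon)$, with $p_\varepsilon\to p$, whose parameter tends to $V_{yy}(x_0)-V_{xx}(x_0)$.*

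*Proof.* Take $p=0$. For functions on $\varepsilon U$ write $\|\phi\|^2=\int(|\nabla\phi|^2+\rho\phi^2)$.

*Step* 1. Fix $R$ with $K\subset\{|z|<R\}$. Given $\phi$, redefine it in the half-disc $|z|<\varepsilon R$ by extending it from the half-ring $\varepsilon R<|z|<2\varepsilon R$. We use a fixed extension operator which preserves constants, rescaled by $\varepsilon$. The new function $\tilde\phi$ has no jumps. By scaling and the Sobolev–Poincaré inequality,
$$\|\nabla\tilde\phi\|_2\le C\|\nabla\phi\|_2,\qquad \|\tilde\phi-\phi\|_q\le C_q\,\varepsilon^{2/q}\|\nabla\phi\|_2\quad(q<\infty).$$
In particular $\|\phi\|_{L^8(\rho)}\le C\|\phi\|$, with $C$ independent of $\varepsilon$.

It also follows that each eigenvalue $\mu_k(\varepsilon)$ of the slit domain tends to $\mu_k$. Indeed, $\mu_k(\varepsilon)\le\mu_k$ by min-max. Conversely, the modifications of the first $k$ orthonormal eigenfunctions converge along a subsequence, weakly in $H^1$ and strongly in $L^2(\rho)$, to an orthonormal family. The Dirichlet integral is lower semicontinuous outside every neighbourhood of $0$, so $\liminf\mu_k(\varepsilon)\ge\mu_k$. Hence $\mu_\varepsilon=\mu_2(\varepsilon)$ is simple, and the other eigenvalues stay away from $\mu$.

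*Step* 2. Let $u^*=u-\kappa\varepsilon^2h(z/\varepsilon)$. Integration by parts and (6) give
$$\int\nabla u^*\cdot\nabla\phi-\mu\int\rho u^*\phi
=-\int_{\varepsilon K}[\phi]\,\partial_\nu(u+\kappa Q_\sigma)\,ds+\mu\kappa\varepsilon^2\int\rho\,h(z/\varepsilon)\phi .$$
On $\varepsilon K$ we have $\nabla(u+\kappa Q_\sigma)=O(\varepsilon^2)$. By scaling, $\int_{\varepsilon K}|[\phi]|\,ds\le C\varepsilon\|\nabla\phi\|_2$. The $L^2(\rho)$ norm of $h(z/\varepsilon)$ is $O(\varepsilon|\log\varepsilon|^{1/2})$. So the right side is $O(\varepsilon^{5/2})\|\phi\|$.

If $a_k$ are the coefficients of $u^*$ in an orthonormal eigenbasis of the slit domain, this means that
$$\sum_k\frac{(\mu_k(\varepsilon)-\mu)^2}{1+\mu_k(\varepsilon)}\,a_k^2\le C\varepsilon^5 .$$
Let $u_\varepsilon$ be the projection of $u^*$ on the second eigenspace, and let $w=u_\varepsilon-u^*$. Step 1 yields
$$\|w\|+|\mu_\varepsilon-\mu|=O(\varepsilon^{5/2}).$$

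*Step* 3. The function $w$ satisfies $-\Delta w=\mu_\varepsilon\rho w+O(\varepsilon^2)\rho$. Its Neumann data are $O(\varepsilon^2)$ on the slits and zero on $\mathbf R$.

Apply the local boundedness estimate in the half-disc $|z|<2\varepsilon R$, and in discs or half-discs of radius comparable to $\varepsilon$ elsewhere. Near $\infty$ use the coordinate $-1/z$. After rescaling, the geometry of these sets does not depend on $\varepsilon$. We get
$$\|w\|_\infty\le C\big(\varepsilon^{-1/4}\|w\|_{L^8(\rho)}+\varepsilon^3\big)=O(\varepsilon^{9/4}).$$
Therefore, uniformly in $U$,
$$v_\varepsilon(z):=\frac{u(0)-u_\varepsilon(\varepsilon z)}{\kappa\varepsilon^2}=\frac{u(0)-u(\varepsilon z)}{\kappa\varepsilon^2}+h(z)+O(\varepsilon^{1/4}).$$
Strictness and the boundedness of $h$ give (B1). Formula (1), even reflection and interior estimates give (B2). Since $\Delta V=1$, the lemma follows from (2). □

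## 6. Slits of any conformal type can make the parameter negative

LEMMA 4. *Let $D$ be as in Theorem 1. There are a slit set $K$ and a number $\sigma_*>0$ such that $\mathbf H\setminus K$ is conformally equivalent to $D$ and, for $|\sigma|<\sigma_*$, the function $V=V_{K,\sigma}$ satisfies* (B3) *and $V_{yy}(x_0)<V_{xx}(x_0)$.*

*Proof.* It is enough to treat $\sigma=0$. Indeed, the function $h$ in (6) is bounded and affine in $\sigma$, so both properties persist for small $|\sigma|$.

*Step* 1. For $P=(\theta_j,a_j,b_j)_{j\le n}$, let $K(P)$ be the union of the segments $\{re^{i\theta_j}:a_j\le r\le b_j\}$. We consider the open set of $P\in\mathbf R^{3n}$ for which these are nondegenerate, disjoint and contained in $\mathbf H$.

We recall Koebe's theorem (Goluzin (1969), Chapter V). A finitely connected domain in the sphere which contains $0$ and $\infty$, and has no point boundary components, has exactly one conformal map $F$ onto the complement of finitely many radial segments with $F(0)=0$ and $F(z)/z\to1$ at $\infty$.

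Let $E\subset\mathbf H$ be compact, with $n$ nondegenerate components and connected complement. Apply the theorem to the complement of $E$ and its mirror image in $\mathbf R$. By uniqueness, $F$ commutes with conjugation. So it maps $\mathbf H\setminus E$ onto some $\mathbf H\setminus K(P)$. We write $P=\Pi(E)$, numbering the slits as the components of $E$.

If $E_m$ are images of $E$ under diffeomorphisms tending to the identity, then $\Pi(E_m)\to\Pi(E)$. To see this, surround the components of $E$ and of its mirror image by disjoint small Jordan curves. The maps $F_m$ form a normal family with univalent limits, and their slits lie inside the images of these curves. Along a subsequence, the slits therefore converge to disjoint radial segments or points, away from $0$ and $\infty$. By Carathéodory's kernel theorem, the limit map is onto the complement of these sets. None of them is a point, since isolated singularities of the inverse map are removable. Uniqueness identifies the limit as $F$.

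By the Riemann mapping theorem, $D$ is conformally equivalent to some $\mathbf H\setminus E$. We may replace $E$ by $1+sE$ for any $s>0$. As $s\to0$, every limit of the corresponding maps $F$ is univalent on the sphere minus a point, and so is the identity. The slits then approach $1$. Thus $D$ is conformally equivalent to $\mathbf H\setminus K(P_0)$ for some $P_0$ with all $\theta_j\in(0,\pi/4)$.

*Step* 2. Fix $j$ and a function $\vartheta\in C_c^\infty(a_j,b_j)$, where $a_j,b_j$ refer to $P_0$. For $P$ near $P_0$ and small $t$, let $K(P,t)$ be obtained from $K(P)$ by bending the $j$-th slit into the curve $\theta=\theta_j+t\vartheta(r)$.

Let $\nu$ point in the direction of increasing $\theta$. Since $Q_0=|z|^2/4$, we have $\partial_\nu Q_0\,ds=-\frac t2r^2\vartheta'(r)\,dr$ on the bent slit, and $\partial_\nu Q_0=0$ on the others. Hence
$$V_{K(P,t),0}=\frac{|z|^2}{4}+t\,k_{P,t},\tag{7}$$
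where $k_{P,t}(\infty)=0$ and
$$\int\nabla k_{P,t}\cdot\nabla\phi=-\frac12\int[\phi]\,r^2\vartheta'(r)\,dr .\tag{8}$$
The last integral is over the $j$-th slit. Equation (8) also makes sense for $t=0$, and we put $k=k_{P_0,0}$.

We claim that $j$ and $\vartheta$ can be chosen so that $k_{xx}(0)>0$. Let $\Psi_0=\operatorname{Re}z^{-2}$. Let $\Psi$ solve (6) for $K(P_0)$, with $\Psi_0$ in place of $Q_\sigma$. Testing the equations for $k$ and $\Psi$ with each other gives
$$-\frac12\int[\Psi]\,r^2\vartheta'\,dr=\int_{K(P_0)}[k]\,\partial_\nu\Psi_0\,ds .$$

Let $S$ be a small semicircle about $0$. Compute the integral of $\nabla k\cdot\nabla\Psi_0$ outside $S$ in two ways: by (8), noting that $[\Psi_0]=0$, and by using $\Delta\Psi_0=0$. This gives
$$\int_{K(P_0)}[k]\,\partial_\nu\Psi_0\,ds=\int_S(\Psi_0\,\partial_rk-k\,\partial_r\Psi_0)\,ds=\pi k_{xx}(0).$$
The last equality holds because only the term $\frac12k_{xx}(0)r^2\cos2\theta$ of the expansion of $k$ contributes.

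Suppose that $k_{xx}(0)=0$ for all $j$ and $\vartheta$. Then $r^2[\Psi]$ is constant on each slit. The constant is zero, since $\Psi$ is continuous at the tips. Testing the equation for $\Psi$ with itself now gives $\nabla\Psi=0$. The same equation then forces $\partial_\nu\Psi_0=0$ on $K(P_0)$. But $\partial_\nu\Psi_0=-2r^{-3}\sin2\theta_j\neq0$. This contradiction proves the claim, after a change of the sign of $\vartheta$ if necessary.

*Step* 3. Pull (8) back to $\mathbf H\setminus K(P_0)$ by diffeomorphisms which depend smoothly on $(P,t)$ and equal the identity outside a fixed compact subset of $\mathbf H$. The coefficients and the data depend continuously on $(P,t)$. So the solutions do too, in the Dirichlet norm. By elliptic estimates, the functions $k_{P,t}$ are uniformly bounded. Their restrictions to $\mathbf R$, with two derivatives, converge uniformly to those of $k$ as $(P,t)\to(P_0,0)$.

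Consider the function $V$ in (7). On $\mathbf R$ it satisfies $V_{xx}=1/2+O(t)$. So it has a unique minimum there, at a point $x_0=O(t)$, and $V(x_0)=O(t)$. On the slits it is bounded below by a positive constant. Finally, $k_{P,t}$ is harmonic, so
$$V_{yy}(x_0)-V_{xx}(x_0)=-2t\,\partial_x^2k_{P,t}(x_0).$$
By Step 2, there are a closed ball $B$ centred at $P_0$ and $t_0>0$ such that (B3) holds and this number is negative for all $P\in B$ and $0<t<t_0$.

*Step* 4. We now correct the conformal type. By Step 1, $\Pi(K(P,t))$ is jointly continuous in $(P,t)$, and it equals $P$ for $t=0$. So for small $t>0$ the map
$$P\mapsto P_0+P-\Pi(K(P,t))$$
sends $B$ into itself. By Brouwer's theorem it has a fixed point $P$. The set $K=K(P,t)$ satisfies $\Pi(K)=P_0$, so $\mathbf H\setminus K$ is conformally equivalent to $D$. □

## 7. The hot spot leaves the boundary

We now prove Theorem 1. Let $K$ and $\sigma_*$ be given by Lemma 4.

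*Step* 1. We choose the initial domain. Approximate $\Gamma$ in $C^1$ by an analytic Jordan curve. The following standard argument makes $\mu=\mu_2$ simple for the enclosed domain.

Let $u_1,\dots,u_m$ be an orthonormal basis of the eigenspace, and let primes denote arclength derivatives on the boundary. By Hadamard's formula (Henry (2005)), the first variations of the eigenvalue under a normal displacement $\xi$ are the eigenvalues of the matrix
$$\int\xi\,(u_i'u_j'-\mu u_iu_j)\,ds .$$
Suppose that $m\ge2$ and that this matrix is scalar for all analytic $\xi$. Then $f=u_1+iu_2$ satisfies $(f')^2=\mu f^2$ on the boundary. Being analytic and periodic there, $f$ vanishes on the boundary. This is impossible by unique continuation, since its normal derivative vanishes too. Hence an arbitrarily small analytic deformation lowers the multiplicity, and finitely many such deformations make it one.

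Let $\Phi_0$ be a chart for the resulting domain. The eigenfunction does not vanish identically on the boundary. So we can choose its sign, and $\Phi_0$, to obtain a configuration $(\Phi_0,\emptyset,p)$.

*Step* 2. The affine map $T_\eta$ has slope $(1+\eta)^{-2}$ and fixed point $\eta/(4+2\eta)$. Choose
$$0<\eta_1<\min(1/4,\ \sigma_*,\ \delta/10).$$
The iterates of $T_{\eta_1}$ converge to a point of $(0,\sigma_*)$. Apply Lemma 2 with $\eta_1$ sufficiently many times, each time with a sufficiently small $\varepsilon$. We obtain a strict configuration without slits, with $|\sigma|<\sigma_*$.

Next apply Lemma 3 with the set $K$. By Lemma 4, the result is a strict configuration with a parameter $\sigma_1<0$, and its domain is conformally equivalent to $D$.

Finally, choose $\eta_2<0$ with
$$|\eta_2|<\min(1/4,\ |\sigma_1|,\ \delta/10).$$
Then $\sigma_1$ lies to the left of the fixed point of the expanding map $T_{\eta_2}$, so its iterates decrease to $-\infty$. Finitely many applications of Lemma 2 with $\eta_2$ give a configuration with $\sigma<-1$, of the same conformal type. By (1), $u(p+iy)>u(p)$ for small $y>0$. Since $u(p)$ is the largest boundary value, (ii) holds for this slit domain.

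*Step* 3. We check the geometry. Each operation moves points by $O(\varepsilon)$, and the slits are created in a set of diameter $O(\varepsilon)$. So only the direction of the outer boundary needs attention.

For the current configuration, let $\alpha=\arg(\Phi'/\Phi_0')$ on $\mathbf R$, and put $A=\sup|\alpha|$ and $a=|\alpha(p)|$. Initially $A=a=0$. Lemma 2 changes $\alpha$ by $\arg f_\varepsilon'+O(\varepsilon)$. The term $\arg f_\varepsilon'(x)$ is bounded by $2|\eta|$. It tends to zero uniformly for $|x-p|\ge\sqrt\varepsilon$. It also tends to zero at $x=p_\varepsilon$, because $p_\varepsilon-p=o(\varepsilon)$. Therefore
$$A_{\rm new}\le\max(A,\ a+2|\eta|)+o(1),\qquad a_{\rm new}=a+o(1).$$
Lemma 3 leaves $A$ unchanged and changes $a$ by $o(1)$. So the angles do not accumulate. If each $\varepsilon$ is small enough, we finish with $A<\delta/2$.

*Step* 4. It remains to open the slits. Let $L$ be one of them, in the physical plane. Let $X$ map $\{|\zeta|>1\}$ conformally onto $\mathbf C\setminus L$, fixing $\infty$. For $\tau>0$, the map
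$$G_\tau(z)=X\big((1+\tau)X^{-1}(z)\big)$$
sends $\mathbf C\setminus L$ conformally onto the exterior of an analytic Jordan curve. As $\tau\to0$ it tends to the identity, uniformly on bounded sets, and locally with all derivatives away from $L$.

The inverse Joukowski map branched at the tips opens $L$ into a smooth Jordan curve. Conformal maps between smooth Jordan domains extend to diffeomorphisms of the closures (Pommerenke (1992), Theorems 3.5 and 3.6). It follows that $X'$ is bounded, and that on bounded sets $|X'(\zeta)|^2\ge c\,d(X(\zeta))$, where $d$ is the distance to the tips. Thus $|G_\tau'|^2\le C/d$ in our domain, and $|G_\tau'|^2\to1$ in $L^{4/3}$ by dominated convergence.

By Lemma 1(b), with $\omega=|G_\tau'|^2$, property (ii) holds for the image domain when $\tau$ is small. Repeat this for each of the $n$ slits. The conformal type is unchanged, all boundary components become analytic Jordan curves, and the bounds of Step 3 persist. Both (i) and (ii) now hold. □

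*Remark.* Lemma 2 also shows how little room there is in the simply connected theorem. A configuration without slits cannot have $\sigma<0$: after one small bump, dents would turn it into a simply connected counterexample. On the other hand, bumps bring $\sigma$ arbitrarily close to $0$. This is why a hole of any conformal size is enough.
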